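\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[a4paper,margin=2cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[A stability criterion for asymptotically Hamiltonian systems]
{A necessary and sufficient condition for stability in asymptotically Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.}
A planar Hamiltonian system with a center is subjected to perturbations that keep the equilibrium and expand in powers of $t^{-1/q}$. A necessary and sufficient condition for Lyapunov stability is obtained, provided that the first nonzero averaged coefficient is not flat at the equilibrium. This always holds for analytic coefficients. The condition is semialgebraic and involves at most $\max\{q,2q-3\}$ terms of the expansion, however degenerate the system is, and this number is optimal. If flat coefficients are allowed, the expansion still determines the stability for $q\leq2$, but does not for any $q\geq3$. A similar criterion is given for limit cycles of arbitrary finite multiplicity.
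\end{quote}

\section{Introduction}

The long-term behaviour of an asymptotically autonomous system may differ from that of its limit \cite{Markus,Thieme}. For a Hamiltonian limit with a center and perturbations expanded in powers of $t^{-1/q}$, this effect was studied by Sultanov \cite{S22}. He reduced the problem to an equation of the form $\dot v=\sum t^{-k/q}\Lambda_k(v)+\dots$ for a corrected energy $v$, and found sufficient conditions for stability and for instability. Theorem~1 of \cite{S22} concerns perturbations for which the first nonzero coefficient $\Lambda_m$ has a nonzero linear part. Theorem~2 and Lemmas~3--5 there treat two competing monomials, and leave some ranges of the parameters undecided. Later work covers oscillating coefficients \cite{S21}, perturbations that destroy the equilibrium \cite{S24}, noise \cite{S23} and coupled oscillators \cite{S26}. The stability results in this line of work prescribe a few leading monomials or require simple roots of a balance equation. We know of no criterion for the whole class introduced in \cite{S22}.

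The natural question is whether finitely many terms of the expansion always decide the stability. The present paper answers it. If $\Lambda_m$ has a zero of any finite order at the origin, the stability is equivalent to an explicit algebraic condition (Theorem~\ref{Th1}). Exactly $\max\{q,2q-m-2\}$ terms are needed in general (Theorem~\ref{Th2}). Thus terms integrable in time can matter, but terms of order $t^{-2}$ cannot. For arbitrary smooth coefficients the answer is positive if $m\geq q-1$. For each $m\leq q-2$ even the whole expansion may be insufficient (Theorem~\ref{Th4}).

Several ingredients are classical. The averaging and the rescaling $v=t^{-\alpha}u$ are taken from \cite{S22}. Newton polygons for differential equations go back to Briot, Bouquet and Fine; see \cite{Fine,Cano}. Dumortier \cite{Dum} proved finite determinacy for non-monodromic planar singularities satisfying a {\L}ojasiewicz inequality, with an order depending on the singularity. Related reductions for vector fields in $\mathbb R^3$ whose linear part is a rotation appear in \cite{Takens,BD}. The question whether stability is a semialgebraic property of jets is due to Arnold \cite{Arnold}, who showed that in general it is not. The new points here are the criterion for the full non-autonomous system, the optimal order of truncation, and the exact range in which flat coefficients are harmless.

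Section~\ref{sec2} describes the class of systems, and section~\ref{sec3} recalls the averaging. An auxiliary scalar problem is solved in section~\ref{sec4}. It is applied to the equilibrium in section~\ref{sec5} and to limit cycles in section~\ref{sec6}. Flat coefficients are the subject of section~\ref{sec7}. Section~\ref{sec8} completes the bifurcation diagrams of \cite{S22} and gives examples.

\section{Problem statement}\label{sec2}

We study the system
\begin{gather}\label{Sys}
\frac{dx}{dt}=\partial_yH(x,y,t),\quad \frac{dy}{dt}=-\partial_xH(x,y,t)+F(x,y,t)
\end{gather}
for large $t$. The functions $H$ and $F$ are smooth, the origin is an equilibrium for all $t$, and
\begin{gather}\label{HF}
H\sim H_0(x,y)+\sum_{k=1}^\infty t^{-\frac kq}H_k(x,y),\quad F\sim\sum_{k=1}^\infty t^{-\frac kq}F_k(x,y),\quad t\to\infty,
\end{gather}
with smooth coefficients and a positive integer $q$. Here $H_0=r^2/2+\OO(r^3)$ as $r=\sqrt{x^2+y^2}\to0$. The closed orbits $H_0=E$, $0<E\leq E_0$, of the limiting system fill, together with the origin, a compact domain $\mathcal D$. The expansions \eqref{HF} are understood to hold uniformly in $\mathcal D$ together with two derivatives in $x,y$. Put $F_0=0$ and $X_k=\partial_yH_k\,\partial_x+(F_k-\partial_xH_k)\,\partial_y$. Then each $X_k$ vanishes at the origin, and for every $N$ the vector field of \eqref{Sys} equals
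\[
\sum_{k=0}^Nt^{-\frac kq}X_k+\OO\big(rt^{-\frac{N+1}q}\big).
\]
Stability is meant in the sense of Lyapunov, with a fixed initial time. By continuous dependence on the initial data, the choice of this time is irrelevant.

A supply of examples is given by the systems $\dot x=y+Ax/2$, $\dot y=-x+Ay/2$, where $A=A(E,t)$ and $E=r^2/2$. They have the form \eqref{Sys} with $H=E+\frac x2\int_0^yA\,dy$ and $F=\partial_xH-x+Ay/2$, and their energy obeys the closed equation
\begin{gather}\label{Rad}
\dot E=E\,A(E,t).
\end{gather}
For instance, we shall see that for
\[
\dot E=E\Big(t^{-\frac14}\big(E-t^{-\frac14}\big)^2-\frac1{4t}+\mu t^{-\frac54}\Big)
\]
the equilibrium is asymptotically stable if $\mu\leq1/64$ and unstable if $\mu>1/64$. The bifurcation is caused by the last term, although this term is integrable.

\smallskip
{\it Throughout the paper a prime denotes $t\,d/dt$, the derivative with respect to $\log t$.}

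\section{Change of variables}\label{sec3}

We follow \cite[\S3]{S22}, but choose the constants of integration so that all the functions are smooth at the origin. Let $\Phi^\sigma$ be the flow of $X_0$, and let $T$ be the period of the orbit through a given point. For a smooth function $Z$ on $\mathcal D$ put
\[
\langle Z\rangle=\frac1T\int_0^TZ\circ\Phi^\sigma\,d\sigma,\quad
IZ=\frac1T\int_0^T\sigma\,(Z-\langle Z\rangle)\circ\Phi^\sigma\,d\sigma .
\]
Then $X_0IZ=Z-\langle Z\rangle$ and $\langle IZ\rangle=0$. In Morse coordinates near the origin, $H_0=r^2/2$ and $X_0$ is a nonvanishing smooth multiple of the rotation field. Hence $T$, $\langle Z\rangle$ and $IZ$ are smooth on $\mathcal D$. A smooth even function of $r$ is a smooth function of $r^2$ \cite{Whitney}, so $\langle Z\rangle$ is a smooth function of $H_0\in[0,E_0]$. Both operations preserve analyticity and the estimate $\OO(r^2)$.

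Set $v_0=H_0$ and $v_k=0$ for $k<0$. For $k\geq1$ define successively
\begin{gather}\label{Rec}
Z_k=\sum_{i=0}^{k-1}X_{k-i}v_i-\frac{k-q}qv_{k-q}-C_k,\quad \Lambda_k(H_0)=\langle Z_k\rangle,\quad v_k=-IZ_k,
\end{gather}
where $C_k$ is the coefficient of $\varepsilon^k$ in $\sum_{1\leq j<k}\varepsilon^j\Lambda_j\big(\sum_{0\leq i<k}\varepsilon^iv_i\big)$. By induction, $Z_k$ and $v_k$ are $\OO(r^2)$, and $\Lambda_k(0)=0$. Let $V_N=\sum_{k=0}^Nt^{-k/q}v_k$. In the difference $dV_N/dt-\sum_{k=1}^Nt^{-k/q}\Lambda_k(V_N)$, the coefficient of $t^{-k/q}$ with $k\leq N$ is $X_0v_k+Z_k-\Lambda_k(H_0)=0$. The remainder is $\OO(r^2t^{-(N+1)/q})$.

The Taylor coefficients can be computed by comparing homogeneous parts in the equation $X_0w=Z-\Lambda(H_0)$. On forms of degree $n$, the operator $y\partial_x-x\partial_y$ is invertible for odd $n$, and has kernel and cokernel spanned by $r^n$ for even $n$. So the $n$-jets of $\langle Z\rangle$, and of $w$ up to a function of $H_0$, are polynomials in the $n$-jets of $Z$ and $H_0$. The same computation gives $\langle w\rangle$, and hence $IZ=w-\langle w\rangle$. This proves the following.

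\begin{Lem}\label{Lem1}
For every $N$, we have $V_N/H_0\to1$ uniformly in $\mathcal D$ as $t\to\infty$. Along the solutions of \eqref{Sys}, the function $v=V_N$ satisfies
\begin{gather}\label{VEq}
v'=\sum_{k=1}^Nt^{1-\frac kq}\Lambda_k(v)+\OO(vt^{-\kappa}),\quad \kappa=\frac{N+1}q-1,
\end{gather}
uniformly for $v\leq d_0$, where $d_0<E_0$ is arbitrary. The function $\Lambda_k$ is smooth, depends only on $H_j,F_j$ with $j\leq k$, and is analytic if they are. Its Taylor coefficients at $0$ of order at most $L$ are polynomials in theirs of order at most $2L$.
\end{Lem}

Let $m\leq\infty$ be the least index such that $\Lambda_m$ does not vanish identically on any interval $[0,d]$. Let $N\geq q$, so that $\kappa>0$. A positive $C^1$ function $b(t)$ with $\limsup b<d_0$ is called a {\it barrier} if
\[
\frac{t^\kappa}{b}\Big(b'-\sum_{k=1}^Nt^{1-\frac kq}\Lambda_k(b)\Big)\to+\infty,\quad t\to\infty.
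\]
We shall often use the following {\it crossing principle}. Suppose that, for each level in a dense set, a $C^1$ function has a derivative of one fixed sign whenever it takes this level at a sufficiently late time. Then the function has a limit in $[-\infty,\infty]$.

\begin{Lem}\label{Lem2}
{\rm(i)} If $b$ is a barrier, the inequality $v<b$ is preserved by \eqref{Sys} for large $t$. Hence the equilibrium is stable if there are barriers with arbitrarily small $\limsup b$, and asymptotically stable if some barrier tends to zero.

{\rm(ii)} Let $m\leq q$, let $d$ be small, and let $\Lambda_m\neq0$ on $(0,d]$. Then every solution with $v\leq d$ for all large $t$ tends to the origin.
\end{Lem}
\begin{proof}
(i) By \eqref{VEq}, $v'<b'$ whenever $v=b$ and $t$ is large.

(ii) By the crossing principle, $v$ has a limit $c\in[0,d]$. If $c>0$, then $v'\sim t^{1-m/q}\Lambda_m(c)$, and $v$ is unbounded.
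\end{proof}

\section{An auxiliary scalar equation}\label{sec4}

\begin{Lem}\label{Lem3}
Let $g$ be a real polynomial of degree $n\geq2$ and let $\beta\geq0$. If $u(t)$ is defined for all large $t$ and $u'=t^\beta\big(g(u)+o(1)(1+|u|^n)\big)$, then $u$ tends to a real root of $g$.
\end{Lem}
\begin{proof}
By the crossing principle, $u$ has a finite or infinite limit. If this limit is not a root, then $u'/g(u)\geq1/2$ for large $t$. So $\int du/g(u)$ diverges along the solution, which is impossible for $n\geq2$.
\end{proof}

Let $\mathbb K_p$ be the field of real series $\sum_{i\geq i_0}c_it^{-i/p}$ convergent for large $t$. Write $\deg c$ for the leading exponent of $c\in\mathbb K_p$, with $\deg0=-\infty$. A polynomial $G(z,t)\in\mathbb K_p[z]$ has {\it type} $(\beta,n)$ if $\beta\geq0$ and $t^{-\beta}G$ tends to a polynomial $g(z)$ having a root of multiplicity $n\geq1$ at $z=0$. We define {\it admissible} polynomials recursively.

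\smallskip
(A1) If $\beta=0$ or $n$ is odd, then $G$ is admissible.

(A2) Let $\beta>0$ and let $n$ be even. By the implicit function theorem, the equation $\partial_z^{n-1}G=0$ has a unique root $\zeta\in\mathbb K_p$ tending to zero. Write $G(\zeta+z,t)-\zeta'=\sum c_j(t)z^j$. Then $c_{n-1}=0$, $\deg c_n=\beta$, $\deg c_j<\beta$ for $j<n$, and $\deg c_j\leq\beta$ for all $j$. Put
\begin{gather*}
\alpha=\min\Big\{\frac\beta{n-1},\ \min_{0\leq j\leq n-2}\frac{\beta-\deg c_j}{n-j}\Big\}\geq\frac1{pn},\quad \tilde\beta=\beta-(n-1)\alpha\geq0,\\
\tilde G(u,t)=\alpha u+\sum_jc_j(t)t^{(1-j)\alpha}u^j,\quad \tilde g(u)=\lim_{t\to\infty}t^{-\tilde\beta}\tilde G(u,t).
\end{gather*}
The limit exists and has degree $n$. We call $G$ admissible if $\tilde g$ has a real root $u_0$ such that $\tilde G(u_0+z,t)$ is admissible.

\smallskip
The recursion terminates. Indeed, if $\tilde\beta=0$, then (A1) applies. If $\tilde\beta>0$, then $\tilde g$ has no term $u^{n-1}$ and is not a monomial, so all its roots have multiplicity less than $n$. (This use of the Tschirnhaus shift is standard in the resolution of singularities.) Note that $\tilde G\in\mathbb K_{\tilde p}[u]$ and $\tilde p\alpha\in\mathbb Z$, where $\tilde p/p$ is an integer not exceeding $n$.

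\begin{Lem}\label{Lem4}
Let $G\in\mathbb K_p[z]$ have type $(\beta,n)$, and let $\kappa>\beta$ be a multiple of $1/p$.

{\rm(i)} If some function $z(t)\to0$ satisfies $z'=G(z,t)+\OO(t^{-\kappa})$, then $G$ is admissible.

{\rm(ii)} If $G$ is admissible, there are $b_\pm\in\mathbb K_{pM}$ such that
\[
b_\pm=\OO\big(t^{-\frac1{p(n+2)}}\big),\quad t^\kappa\big(b_\pm'-G(b_\pm,t)\big)\to\pm\infty .
\]
Here $M$ is a product of at most $n$ positive integers, none exceeding $n+2$.
\end{Lem}
\begin{proof}
We use induction along the recursion. In case (A1), assertion (i) is trivial. For (ii), take $b=\pm t^{-\delta}$, where $\delta$ equals $1/(p(n+1))$ or $1/(p(n+2))$ and $\delta\neq-\partial_zg(0)$. If $\beta=0$, then
\[
b'-G(b,t)=-\big(\delta+\partial_zg(0)+o(1)\big)b,\quad \delta<1/p\leq\kappa .
\]
If $\beta>0$, then $n\delta<1/p\leq\beta$. In this case $b'-G(b,t)\sim-\gamma t^\beta b^n$, where $\gamma z^n$ is the lowest term of $g$ and $n$ is odd. In both cases the two signs of $b$ give $b_+$ and $b_-$ in some order.

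In case (A2), put $z=\zeta+t^{-\alpha}u$. Then
\begin{gather}\label{Id}
z'-G(z,t)=t^{-\alpha}\big(u'-\tilde G(u,t)\big).
\end{gather}
The hypothesis on $\kappa$ is inherited, since $\tilde\kappa:=\kappa-\alpha>\beta-\alpha\geq\tilde\beta$.

Let $z$ be as in (i). For $j>n$ we have
\[
t^{-\tilde\beta}c_jt^{(1-j)\alpha}u^j=t^{-\beta}c_j(z-\zeta)^{j-n}u^n=o(1)u^n.
\]
Therefore $u'=t^{\tilde\beta}\big(\tilde g(u)+o(1)(1+|u|^n)\big)$. By Lemma~\ref{Lem3}, $u$ tends to a real root $u_0$ of $\tilde g$. The induction hypothesis, applied to $u-u_0$ with $\tilde\kappa$ in place of $\kappa$, proves (i).

For (ii), take the functions $\tilde b_\pm$ corresponding to $\tilde G(u_0+z,t)$ and $\tilde\kappa$. By \eqref{Id}, the functions $b_\pm=\zeta+t^{-\alpha}(u_0+\tilde b_\pm)$ have the required properties.
\end{proof}

\section{Bifurcations of the equilibrium}\label{sec5}

Let $m\leq q$, and suppose that $\Lambda_m$ is not flat:
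\begin{gather}\label{Fin}
\Lambda_m(v)=\gamma v^s+\OO(v^{s+1}),\quad \gamma\neq0,\quad s\geq1 .
\end{gather}
By Lemma~\ref{Lem1}, this is automatic if $H_k,F_k$ are analytic for $k\leq q$. Put
\[
N=\max\{q,2q-m-2\},\quad L=2q(s+2),\quad Q=q\big((s+1)!\big)^s .
\]
Then $\kappa=\max\{1,q-m-1\}/q\leq1$ in \eqref{VEq}. Let $P(v,t)$ be obtained from $\sum_{k=m}^Nt^{-k/q}\Lambda_k(v)$ by replacing each $\Lambda_k$ with its Taylor polynomial of degree $L$. Write
\[
B(v,t)=\frac{tP(v,t)}v=\sum a_{kj}t^{1-\frac kq}v^j .
\]
For small $v$, equation \eqref{VEq} gives
\begin{gather}\label{BEq}
v'/v=B(v,t)+\OO\big(t^{-\kappa}+t^{1-\frac mq}v^L\big).
\end{gather}

Let $S$ consist of $(q,0)$ and all pairs $(k,j)$ with $a_{kj}\neq0$. For $\alpha>0$ define
\[
\beta(\alpha)=\max_{(k,j)\in S}\Big(1-\frac kq-j\alpha\Big)\geq0,\quad
g_\alpha(u)=\lim_{t\to\infty}t^{-\beta(\alpha)}\big(\alpha+B(t^{-\alpha}u,t)\big).
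\]
The monomials of $g_\alpha$ come from the pairs at which the maximum is attained. Such {\it maximal} pairs have $m\leq k\leq q$ and $j\leq s-1$. Let $\mathcal A$ be the set of those $\alpha$ for which there are at least two maximal pairs, that is, the set of slopes of the Newton polygon. Its elements have the form $i/(qj)$ with $1\leq i\leq q-m$ and $1\leq j\leq s-1$. If $\alpha\in\mathcal A$ and $u_0>0$ is a root of $g_\alpha$ of multiplicity $n$, then
\[
G_{\alpha,u_0}(z,t)=(u_0+z)\big(\alpha+B(t^{-\alpha}(u_0+z),t)\big)
\]
has type $(\beta(\alpha),n)$.

\begin{Th}\label{Th1}
If $m>q$, the equilibrium of \eqref{Sys} is stable, and no other solution tends to it. Let $m\leq q$ and let \eqref{Fin} hold. If $\gamma<0$, the equilibrium is asymptotically stable. If $\gamma>0$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] the equilibrium is stable;
\item[(b)] it is asymptotically stable, and $H_0=\OO(t^{-1/(qs)})$ along the solutions starting near it;
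\item[(c)] at least one nontrivial solution tends to the equilibrium;
\item[(d)] there is a sum $b(t)=\sum_{i=1}^{3Q}b_it^{-i/Q}$ with real coefficients such that $b>0$ and $\dot b>P(b,t)$ for all large $t$;
\item[(e)] for some $\alpha\in\mathcal A$, the polynomial $g_\alpha$ either takes a negative value on $(0,\infty)$ or has a root $u_0>0$ for which $G_{\alpha,u_0}$ is admissible.
\end{itemize}
If these conditions fail, there is a neighbourhood of the origin that every nontrivial solution leaves.
\end{Th}
\begin{proof}
If $m>q$, equation \eqref{VEq} with $N=q$ gives $(\log v)'=\OO(t^{-1/q})$ for small $v$. So $\log v$ has a finite limit and changes by $\OO(t_1^{-1/q})$ on $[t_1,\infty)$. If $m\leq q$ and $\gamma<0$, every small positive constant is a barrier, and Lemma~\ref{Lem2} gives asymptotic stability.

Let $\gamma>0$. Clearly (b) implies (a). Lemma~\ref{Lem2}(ii) shows that (a) implies (c), and proves the last assertion. It remains to show that (e) implies (b) and (d), and that each of (c), (d) implies (e).

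We begin with the estimate that fixes the value of $N$:
\begin{gather}\label{Key}
\beta(\alpha)<\kappa\quad\text{if $\alpha\in\mathcal A$ and $g_\alpha$ has a multiple positive root.}
\end{gather}
Indeed, such a polynomial has at least three monomials. Distinct maximal pairs have distinct $k\geq m$, so one of them has $k\geq m+2$. Hence $\beta(\alpha)\leq1-(m+2)/q<\kappa$.

Assume (e). We construct a function $b$ such that
\begin{gather}\label{Bar}
b\sim u_0t^{-\alpha},\quad u_0>0,\quad t^\kappa\big(b'/b-B(b,t)\big)\to+\infty .
\end{gather}
If $g_\alpha(u_0)<0$ for some $u_0>0$, take $b=u_0t^{-\alpha}$. Otherwise the root $u_0$ in (e) is multiple. By \eqref{Key}, Lemma~\ref{Lem4}(ii) applies to $G=G_{\alpha,u_0}$, with $p=qj$ for some $j\leq s-1$ and with $n\leq s-1$. Delete from $b_+$ the terms with exponents below $-2$. This changes $b_+'-G(b_+,t)$ by $o(t^{-1})$. Then $b=t^{-\alpha}(u_0+b_+)$ satisfies \eqref{Bar}, because
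\[
b'/b-B(b,t)=\big(b_+'-G(b_+,t)\big)/(u_0+b_+).
\]
Since $\alpha<1$ and $pM$ divides $Q$, the function $b$ has the form required in (d). Since $\alpha\geq1/(qs)$, we have $tb^L=\OO(t^{-\kappa})$. So $b$ is a barrier, and (b) follows.

Now assume (c) or (d). Then there is a positive function $v(t)\to0$ satisfying \eqref{BEq}. In case (d), it is a solution of $\dot v=P(v,t)$ starting between $0$ and $b$ at a late time. We may suppose that $g_\alpha\geq0$ on $(0,\infty)$ for all $\alpha\in\mathcal A$, since otherwise (e) holds.

{\it Step 1: an upper bound.} By \eqref{BEq},
\[
v'/v=t^{1-\frac mq}\big(\gamma v^{s-1}(1+o(1))+\OO(t^{-\frac1q})\big).
\]
Thus, for a suitable $C$ and large $t$, the inequality $v^{s-1}\geq Ct^{-1/q}$ implies $v'>0$. If it held at one late time, it would persist and $v$ would increase. Therefore $s\geq2$ and $v=\OO(t^{-1/(q(s-1))})$. In particular, the error in \eqref{BEq} is $\OO(t^{-\kappa})$, and $u_\alpha=t^\alpha v$ satisfies
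\begin{gather}\label{UEq}
u_\alpha'/u_\alpha=\alpha+B(t^{-\alpha}u_\alpha,t)+\OO(t^{-\kappa}).
\end{gather}

{\it Step 2: for $\alpha\notin\mathcal A$, $g_\alpha$ is a monomial with a positive coefficient.} If no element of $\mathcal A$ lies below $\alpha$, then $g_\alpha=\gamma u^{s-1}$ for $m<q$, and $g_\alpha=\alpha$ for $m=q$. Otherwise let $\alpha_1$ be the largest element of $\mathcal A$ below $\alpha$. The pair $(k,j)$ that is maximal for $\alpha$ is also maximal for $\alpha_1$, where it has the least $j$. Its coefficient in $g_\alpha$ is $a_{kj}\neq0$, or $\alpha+a_{q0}$ if $(k,j)=(q,0)$. If this coefficient were not positive, the lowest coefficient of $g_{\alpha_1}$ would be negative. This contradicts $g_{\alpha_1}\geq0$.

{\it Step 3: the rate of decay.} For every $\alpha>0$, the polynomial $g_\alpha$ is now positive on $(0,\infty)$ except at finitely many points. By \eqref{UEq} and the crossing principle, each $u_\alpha$ has a limit in $[0,\infty]$. By Step 1, $u_\alpha$ is bounded for small $\alpha$. For $\alpha=1$ the maximal pair has $j=0$, so $g_1$ is a positive constant, and \eqref{UEq} shows that $u_1$ is unbounded.

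Fix $\alpha\in(0,1]$ as the supremum of the exponents for which $u_\alpha$ is bounded, and put $u=u_\alpha$. Then $t^{-\epsilon}u\to0$ and $t^\epsilon u\to\infty$ for every $\epsilon>0$. Consequently \eqref{UEq} takes the form
\[
u'/u=t^{\beta(\alpha)}\big(g_\alpha(u)+\OO(t^{-\delta})\big)
\]
with some $\delta>0$. If $u\to0$, then $g_\alpha(u)\geq{\rm const}\cdot u^{s-1}$ dominates the error, and $u$ is eventually increasing, a contradiction. If $u$ tends to infinity or to a point where $g_\alpha>0$, then $u'/u\geq{\rm const}>0$. So $u$ grows like a power of $t$, again a contradiction. Hence $u$ tends to a root $u_0>0$ of $g_\alpha$, and $\alpha\in\mathcal A$ by Step 2.

{\it Step 4.} The root $u_0$ is multiple because $g_\alpha\geq0$. The function $z=u-u_0$ tends to zero and satisfies $z'=G_{\alpha,u_0}(z,t)+\OO(t^{-\kappa})$. By \eqref{Key} and Lemma~\ref{Lem4}(i), the polynomial $G_{\alpha,u_0}$ is admissible.
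\end{proof}

The setting of \cite[Theorem~1]{S22} is the case $s=1$, in which $\mathcal A$ is empty. Our first assertion also shows that the instability statements in the arXiv version of \cite{S22} need the restriction $m\leq q$.

\begin{Th}\label{Th2}
Let $m\leq q$ and let \eqref{Fin} hold. Then the stability of the equilibrium depends only on $H_k,F_k$ with $k\leq N=\max\{q,2q-m-2\}$. For given $q,m,s$, it is a semialgebraic condition on their Taylor coefficients of order at most $2L$.

Conversely, for all $1\leq m\leq q$ there are a stable and an unstable system, with polynomial coefficients and these values of $m$ and $q$, that differ only in the terms of index $N$.
\end{Th}
\begin{proof}
The difference $\dot b-P(b,t)$ in (d) is a polynomial of bounded degree in $t^{-1/Q}$. Its coefficients are polynomials in $b_i$ and $a_{kj}$. Since projections of semialgebraic sets are semialgebraic (the Tarski--Seidenberg theorem), (d) is a semialgebraic condition on the $a_{kj}$. The first part now follows from Theorem~\ref{Th1} and Lemma~\ref{Lem1}.

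For the converse we use systems \eqref{Rad}, for which $V_N=E$. If $m=q$, take $A=\pm1/t$. If $q-2\leq m<q$, take $A=t^{-m/q}E+\mu/t$. Then $\mathcal A=\{\alpha\}$, where $\alpha=1-m/q$, and $g_\alpha=u+\alpha+\mu$. So the equilibrium is stable if and only if $\mu<-\alpha$.

If $m<q-2$, put $\beta=(q-m-2)/q$ and
\[
A=t^{-\frac mq}\big(E-t^{-\frac1q}\big)^2-\frac1{qt}+\mu t^{-\frac Nq}.
\]
Then $\mathcal A=\{1/q\}$, $g_{1/q}=(u-1)^2$, and
\begin{gather}\label{Kn}
G_{1/q,1}=(1+z)\big(t^\beta z^2+\mu t^{-\beta}\big).
\end{gather}
In (A2) we find $\zeta=\OO(t^{-2\beta})$, $\alpha=\beta$, $\tilde\beta=0$ and $\tilde g=u^2+\beta u+\mu$. So the equilibrium is stable if and only if $\mu\leq\beta^2/4$.
\end{proof}

The last threshold is Kneser's constant from oscillation theory \cite[Ch.~XI]{Hartman}, in another guise. The example of section~\ref{sec2} is the case $q=4$, $m=1$.

\section{Bifurcations of limit cycles}\label{sec6}

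In this section $m$ and $s$ refer to a level $c\in(0,E_0)$. Assume that $\Lambda_k\equiv0$ near $c$ for $k<m$, that $m\leq q$, and that $\Lambda_m$ has a zero of finite multiplicity $s\geq1$ at $c$. Let $G_c(z,t)$ be the Taylor polynomial in $z$, of degree $L=2q(s+2)$, of the function
\[
\sum_{k=m}^{2q-m}t^{1-\frac kq}\Lambda_k(c+z).
\]
It has type $(1-m/q,s)$. Simple zeros were treated in \cite[Lemmas~6 and~7]{S22}.

\begin{Th}\label{Th3}
System \eqref{Sys} has a solution with $H_0(x(t),y(t))\to c$ if and only if $G_c$ is admissible. In particular, such a solution exists whenever $s$ is odd or $m=q$.
\end{Th}
\begin{proof}
Use \eqref{VEq} with $N=2q-m$, so that $1-m/q<\kappa\leq1$. For small $z=v-c$ we have
\begin{gather}\label{ZEq}
z'=G_c(z,t)+\OO\big(t^{-\kappa}+t|z|^L\big).
\end{gather}
Suppose that $z\to0$. By (A1) we may assume that $m<q$ and $s\geq2$. Let $\gamma z^s$ be the lowest term of $\Lambda_m(c+z)$. By \eqref{VEq}, the function $u=t^{1/(qs)}z$ satisfies
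\[
u'=t^{1-\frac{m+1}q+\frac1{qs}}\big(\gamma u^s+\Lambda_{m+1}(c)+o(1)(1+|u|^s)\big),
\]
so it is bounded by Lemma~\ref{Lem3}. Hence the error in \eqref{ZEq} is $\OO(t^{-\kappa})$, and Lemma~\ref{Lem4}(i) applies.

Conversely, let $G_c$ be admissible, and take $b_\pm$ from Lemma~\ref{Lem4}(ii) with $p=q$. Then $t|b_\pm|^L=\OO(t^{-1})$. So, for large $t$, the solutions cross the surface $z=b_+$ strictly downwards and the surface $z=b_-$ strictly upwards. The series $b_+$ and $b_-$ are distinct, and hence ordered for large $t$.

If $b_-<b_+$, the region between the surfaces is forward invariant. If $b_+<b_-$, we use Wa\.zewski's argument. At a late time, join the two surfaces by an arc inside the region. The points of the arc whose solutions exit through the one surface or the other form two disjoint, nonempty, relatively open sets. Therefore some solution never exits. In both cases $z\to0$ along a solution.
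\end{proof}

For $m<q$ the index $2q-m$ cannot be lowered. Indeed, for \eqref{Rad} with $A=t^{-m/q}(E-1)^2+\mu t^{m/q-2}$ and $c=1$, the polynomial $G_c$ is the right-hand side of \eqref{Kn} with $\beta=1-m/q$.

\section{Flat coefficients}\label{sec7}

We return to the equilibrium and drop assumption \eqref{Fin}.

\begin{Th}\label{Th4}
{\rm(i)} If $m=q$, the equilibrium is unstable if and only if $\Lambda_q>0$ on some interval $(0,d)$. If $m=q-1$, its stability depends only on $H_k,F_k$ with $k\leq q+1$.

{\rm(ii)} For all $1\leq m\leq q-2$ there are two systems with these values of $m,q$ and with identical expansions \eqref{HF}, such that the equilibrium is asymptotically stable in the first and unstable in the second.

Consequently, the expansion determines the stability of every smooth system if and only if $q\leq2$.
\end{Th}
\begin{proof}
(i) Take $N=2q-m$ and a small $\epsilon>0$, and look for a barrier with $\limsup b<\epsilon$. If $\Lambda_m(c)<0$ for some $c\in(0,\epsilon)$, then $b\equiv c$ will do. So let $\Lambda_m\geq0$ on $(0,\epsilon)$, and put $\sigma=1/q$.

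Let $m=q$. If $\Lambda_q(c)=0$ for some $c\in(0,\epsilon)$, then $\partial_v\Lambda_q(c)=0$, and $c-t^{-\sigma/2}$ is a barrier. This proves stability unless $\Lambda_q>0$ on some interval $(0,d)$. In the latter case $(\log v)'\geq-Ct^{-\sigma}$, so no nontrivial solution tends to the origin. Lemma~\ref{Lem2}(ii) then gives instability.

Let $m=q-1$. Equation \eqref{VEq} reads
\[
v'=t^\sigma\Lambda_{q-1}(v)+\Lambda_q(v)+t^{-\sigma}\Lambda_{q+1}(v)+\OO(vt^{-2\sigma}).
\]
The notion of a barrier involves only the terms with $k\leq q+1$. By Lemma~\ref{Lem2}(i), it suffices to find the required barrier under the assumption that the equilibrium is stable.

Let $c\in(0,\epsilon)$ be a zero of $\Lambda_{q-1}$. If $\Lambda_q(c)<0$, take $b\equiv c$. If $\Lambda_q(c)=\partial_v^2\Lambda_{q-1}(c)=0$, take $b=c\pm t^{-\delta}$ with $\sigma/2<\delta<\sigma$ and $\delta\neq-\partial_v\Lambda_q(c)$. Then
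\[
b'-\sum_{k=q-1}^{q+1}t^{1-\frac kq}\Lambda_k(b)=\mp\big(\delta+\partial_v\Lambda_q(c)+o(1)\big)t^{-\delta},
\]
and one of the signs gives a barrier.

Suppose that neither case occurs. Then each $c\in(0,\epsilon)$ is either a zero of $\Lambda_{q-1}$ of multiplicity exactly two, hence an isolated zero, or has a neighbourhood in which $v'\geq{\rm const}>0$ for large $t$. By stability, there is a solution with $0<v<\epsilon/2$. By the crossing principle it has a limit $c$, which is either a double zero or $0$. For a double zero, the proof of Theorem~\ref{Th3} supplies the barrier $c+b_+$.

It remains to treat $v\to0$. Put $\tau=\log t$, $w=\log v$, $a(w)=\Lambda_{q-1}(v)/v\geq0$ and $h(w)=\Lambda_q(v)/v$. Then
\[
w'=e^{\sigma\tau}a(w)+h(w)+\OO(e^{-\sigma\tau}),
\]
and $|\partial_wh|\leq\sigma/2$ near $w=-\infty$. For large $K$, the function $\tilde w=w-Ke^{-\sigma\tau}$ therefore satisfies $\tilde w'>h(\tilde w)$ for $\tau\geq\tau_0$, with $\tau_0$ large. Since $\tilde w\to-\infty$, it follows that $h<0$ on $(-\infty,\tilde w(\tau_0)]$.

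Let $\bar w'=h(\bar w)$ and $\bar w(\tau_0)=\tilde w(\tau_0)$. Then $\bar w\leq\tilde w$ and $(\log|h(\bar w)|)'=\partial_wh\geq-\sigma/2$. For large $\tau$ we have $\tilde w(\tau)=\bar w(\tau_1)$ with some $\tau_1\in[\tau_0,\tau]$. Hence, with a constant $c_1>0$,
\[
h(w(\tau))=h(\bar w(\tau_1))+\OO(e^{-\sigma\tau})\leq-c_1e^{-\sigma\tau/2}.
\]
Define $b$ by $\log b=w(\chi(\tau))$, where $\chi=\tau+1+e^{-\sigma\tau/4}$. With $a$ and $h$ evaluated at $\log b$, we obtain
\[
b'/b-e^{\sigma\tau}a-h=(\chi'e^{\sigma\chi}-e^{\sigma\tau})a+(\chi'-1)h+\OO(e^{-\sigma\tau})\geq c_2e^{-3\sigma\tau/4}
\]
for large $\tau$, where $c_2>0$. Thus $b$ is a barrier tending to zero.

(ii) The mechanism is akin to delayed loss of stability \cite{NT}: a special solution is alternately attracting and repelling, and a flat term pushes the other solutions across it.

For $E>0$ and $t\geq2$ put
\[
\theta=e^{1/E},\quad \tau=\frac{\log t}q,\quad \xi=\tau-\theta,\quad Y=e^\xi=t^{\frac1q}e^{-\theta},\quad \rho(\tau)=\exp(-\tau^{5/4}).
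\]
Let $\psi\geq0$ be a smooth function supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Choose $\ell_1=5$, and then $\ell_{j+1}$ so large that the numbers $p_j=e^{\ell_j+2}$ and $p_j^*=e^{\ell_{j+1}-2}$ satisfy
\begin{gather}\label{Gap}
M_j:=p_j^*-p_j-1>1/\rho(p_j+2).
\end{gather}
Define
\[
K(\theta)=\sqrt\theta\sum_j\psi(\log\theta-\ell_j),\quad f=(Y-1)^2(Y+1)^{q-m-2}+K(\theta)(1-Y).
\]
Consider the two systems \eqref{Rad} given by
\begin{gather}\label{Ex}
\dot E=\frac{E^2e^{-1/E}}{qt}\big(f-1+\mu\rho(\tau)\big),\quad \mu=0,1 .
\end{gather}
All derivatives of $K$ with respect to $1/E$ are $\OO(e^{1/(2E)})$. So the right-hand side extends smoothly to $E=0$, where it is flat. Apart from the term with $\rho$, it is a polynomial in $t^{-1/q}$ with leading term $t^{-m/q}\Lambda_m(E)$, where
\[
\Lambda_m=q^{-1}E^2e^{-1/E}e^{-(q-m)\theta}>0.
\]
Since $\rho$ decays faster than any power of $t$, the two systems have the same expansion. Equation \eqref{Ex} is equivalent to
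\[
\frac{d\xi}{d\tau}=f+\mu\rho(\tau).
\]

For $\mu=0$ there is the solution $\xi\equiv0$, that is, $E=1/\log\tau$. It bounds all the solutions below it, so the equilibrium is asymptotically stable.

Let $\mu=1$. By Lemma~\ref{Lem2}(ii), it suffices to exclude solutions with $\theta\to\infty$. The level $\xi=0$ is crossed only upwards. So along such a solution either $\xi<0$ throughout, or $\xi>0$ eventually.

If $\xi<0$, then $d\xi/d\tau\geq(1-Y)^2$, so $\xi\to0$ and $\theta=\tau+o(1)$. For large $\tau$ we get
\[
d|\xi|/d\tau\leq-K|\xi|/2-\rho.
\]
Let $\theta_j=e^{\ell_j}$ with $j$ large. For $\theta_j/2\leq\tau\leq\theta_j$ we have $K\geq\sqrt{\theta_j}/2$, and hence $|\xi|\leq\exp(-\theta_j^{3/2}/8)$ at $\tau=\theta_j$. During the next unit of $\tau$, the quantity $|\xi|$ decreases by at least $\rho(\theta_j+1)$. This exceeds its initial value, a contradiction.

If $\xi>0$ eventually, take a large $j$ and an interval $[\tau_1,\tau_2]$ on which $\theta$ passes from $p_j$ to $p_j^*$ without leaving $[p_j,p_j^*]$. There $K=0$, so $d\theta/d\tau\leq1$ and $d\xi/d\tau\geq\xi^2+\rho$. The first inequality gives $\tau_2\geq\tau_1+1+M_j$. The second then gives $\xi(\tau_1+1)\leq1/M_j\leq1$, since otherwise $\xi$ would blow up before $\tau_2$. Thus $\tau_1=p_j+\xi(\tau_1)\leq p_j+1$, and $\xi(\tau_1+1)\geq\rho(p_j+2)$. This contradicts \eqref{Gap}.

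The last assertion follows from (i), (ii) and the case $m>q$ of Theorem~\ref{Th1}.
\end{proof}

\section{Applications}\label{sec8}

Theorem~\ref{Th1} settles the cases with two competing monomials that were left open in \cite[Lemmas~3--5]{S22}.

\begin{Cor}\label{Cor1}
Let $m\leq q$, $m<n$ and $1\leq d<s$. Suppose that \eqref{Fin} holds and
\[
\Lambda_k=\OO(v^s)\ \ (k<n),\quad \Lambda_n=\lambda v^d+\OO(v^{d+1}),\ \ \lambda\neq0,\quad \Lambda_k=\OO(v^d)\ \ (k>n).
\]
Put $\nu=(n-m)/(q(s-d))$ and $\beta=1-m/q-(s-1)\nu$. The equilibrium is asymptotically stable in each of the following cases, and unstable otherwise:
\begin{itemize}
\item $\gamma<0$;
\item $\gamma>0$, $\beta>0$ and $\lambda<0$;
\item $\gamma>0$, $\beta=0$ and $\gamma u^{s-1}+\lambda u^{d-1}+\nu$ has a positive root.
\end{itemize}
\end{Cor}
\begin{proof}
Let $\gamma>0$. Only $(m,s-1)$, $(n,d-1)$ and $(q,0)$ can be maximal pairs. The exponents of the first two coincide at $\alpha=\nu$, where both equal $\beta$.

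If $\lambda>0$, or if $\beta<0$ (when the second pair is never maximal), all $g_\alpha$ have positive coefficients, and (e) fails. If $\beta>0$ and $\lambda<0$, then $g_\nu=\gamma u^{s-1}+\lambda u^{d-1}$ is negative for small $u>0$. If $\beta=0$, then $\mathcal A=\{\nu\}$ and $g_\nu$ is the polynomial in the statement. By (A1), condition (e) holds exactly when it has a positive root.
\end{proof}

{\bf Example 1.} Consider the equation from \cite[Example~2]{S22} with $n=q$:
\[
\ddot x+\sin x=\mu t^{-\frac mq}x^2\dot x+\lambda t^{-1}\dot x,\quad m<q,\quad \mu>0,\quad\lambda\neq0 .
\]
By \eqref{Rec}, $Z_m=\mu x^2y^2$, $Z_k=\OO(r^4)$ for $k<q$, and $Z_q=\lambda y^2+\OO(r^4)$. So Corollary~\ref{Cor1} applies with $s=2$, $d=1$, $\gamma=\mu/2$ and $\beta=0$. The equilibrium is stable if and only if $\lambda<-(1-m/q)$. For $-(1-m/q)\leq\lambda<0$ it is unstable in the sense of Lyapunov, although the linearized equation is asymptotically stable. In the interior of this range, \cite{S22} obtained only instability with a growing weight.

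\medskip
{\bf Example 2.} The equation
\[
\ddot x+\sin x=t^{-\frac13}x^4\dot x+\lambda t^{-\frac23}x^2\dot x,\quad\lambda\neq0,
\]
belongs to the family of \cite[Example~3]{S22}. Here $\Lambda_1=v^3/2+\OO(v^4)$, $\Lambda_2=\lambda v^2/2+\OO(v^3)$, and all $\Lambda_k$ are $\OO(v^2)$. Thus $\nu=1/3$, $\beta=0$, and the relevant polynomial is $u^2/2+\lambda u/2+1/3$. The equilibrium is asymptotically stable for $\lambda\leq-\sqrt{8/3}$, the critical value included, and unstable otherwise.

\section{Conclusion}

For systems \eqref{Sys} with analytic coefficients, and more generally under \eqref{Fin}, the stability problem has been reduced to a finite algebraic test. The first $\max\{q,2q-3\}$ terms of the expansion always suffice, and fewer do not. For general smooth coefficients, the expansion determines the stability precisely when $q\leq2$, so for $q\geq3$ no criterion in terms of its coefficients can cover the whole class. Perturbations that oscillate in time or displace the equilibrium have not been considered here.

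\begin{thebibliography}{99}
\bibitem{Markus} L. Markus, \textit{Asymptotically autonomous differential systems}, Ann. Math. Stud., vol. 36, Princeton University Press, Princeton, 1956, 17--29.
\bibitem{Thieme} H. Thieme, \textit{Asymptotically autonomous differential equations in the plane}, Rocky Mountain J. Math., 24 (1994) 351--380.
\bibitem{S22} O. A. Sultanov, \textit{Stability and bifurcation phenomena in asymptotically Hamiltonian systems}, Nonlinearity, 35 (2022); arXiv:2006.12957. Statements are cited from the arXiv version.
\bibitem{S21} O. A. Sultanov, \textit{Bifurcations in asymptotically autonomous Hamiltonian systems under oscillatory perturbations}, Discrete Contin. Dyn. Syst., 41 (2021); arXiv:2010.05078.
\bibitem{S24} O. A. Sultanov, \textit{Asymptotic regimes in oscillatory systems with damped non-resonant perturbations}, Nonlinear Dyn., 112 (2024); arXiv:2305.16869.
\bibitem{S23} O. A. Sultanov, \textit{Stability of asymptotically Hamiltonian systems with damped oscillatory and stochastic perturbations}, arXiv:2306.07694.
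\bibitem{S26} O. A. Sultanov, \textit{Resonance in coupled nonlinear oscillators with decaying perturbations}, arXiv:2607.22464.
\bibitem{Fine} H. B. Fine, \textit{On the functions defined by differential equations, with an extension of the Puiseux polygon construction to these equations}, Amer. J. Math., 11 (1889) 317--328.
\bibitem{Cano} J. Cano, \textit{The Newton polygon method for differential equations}, Lecture Notes in Comput. Sci., vol. 3519, Springer, Berlin, 2005, 18--30.
\bibitem{Dum} F. Dumortier, \textit{Singularities of vector fields on the plane}, J. Differential Equations, 23 (1977) 53--106.
\bibitem{Takens} F. Takens, \textit{Singularities of vector fields}, Publ. Math. IH\'ES, 43 (1974) 47--100.
\bibitem{BD} P. Bonckaert, F. Dumortier, \textit{Smooth invariant curves for germs of vector fields in $\mathbb R^3$ whose linear part generates a rotation}, J. Differential Equations, 62 (1986) 95--116.
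\bibitem{Arnold} V. I. Arnold, \textit{Algebraic unsolvability of the problem of Lyapunov stability and the problem of topological classification of singular points of an analytic system of differential equations}, Funct. Anal. Appl., 4 (1970) 173--180.
\bibitem{Whitney} H. Whitney, \textit{Differentiable even functions}, Duke Math. J., 10 (1943) 159--160.
\bibitem{Hartman} P. Hartman, \textit{Ordinary differential equations}, Wiley, New York, 1964.
\bibitem{NT} A. I. Neishtadt, D. V. Treschev, \textit{Dynamical phenomena connected with stability loss of equilibria and periodic trajectories}, Russian Math. Surveys, 76 (2021) 883--926.
\end{thebibliography}
\end{document}
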